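\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\newcommand{\git}{/\!\!/}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
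\newcommand{\tcM}{\widetilde{\cM}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\hbM}{\widehat{\bM}}
\newcommand{\obMz}{\overline{\bM}_{0,0}}

\begin{document}

\title[Stable maps in arbitrary rank]
{Hecke triples, stable maps and the Kirwan desingularization in
arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cN$ be the moduli space of stable bundles of rank $r$ on a
curve, with fixed determinant of degree $d$ prime to $r$. We determine
the stack of degree 2 rational stable maps to $\cN$ for all $r$ and
$d$. It has two irreducible components. One is smooth and consists of
conics in spaces of extensions. Blowing it up resolves the other, and
the coarse space of this resolution is Kirwan's partial
desingularization of a moduli space of pencils of extensions. The
second component is itself smooth if and only if $r=2$ or
$d\equiv\pm2\pmod r$. We also compute the virtual class and, for
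$d\equiv\pm1\pmod r$, the local equations at every point.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective curve of genus $g\ge2$ and let
$\Lambda$ be a line bundle of degree $d$ on $X$. For $r\ge2$ prime to
$d$, the stable bundles of rank $r$ and determinant $\Lambda$ form a
smooth projective variety $\cN$ of dimension $n=(r^2-1)(g-1)$, with
$Pic(\cN)=\zz\Theta$ and $K_\cN=-2\Theta$ (see \cite{DN}). Degrees of
curves in $\cN$ are taken with respect to $\Theta$. Kiem \cite{Kiem}
raised the following problem for $r=2$.

\begin{problem}\label{prob}
Find the components and the singularities of the stack $\obMz(\cN,k)$
of genus $0$ stable maps of degree $k$, and construct the components
from sheaves on $X$.
\end{problem}

The curves of degree 1 were found by Mu\~noz \cite{Munoz} for $r=2$
and by Sun \cite{Sun} in general. Maps with irreducible domain were
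studied by Castravet \cite{Cas} for $r=2$, and by Liu \cite{Liu} and
Mustopa and Teixidor i Bigas \cite{MT} in higher rank. For $k\ge2$,
the earlier work known to us on the compactification concerns rank 2.
Kiem showed that in this case $\obMz(\cN,2)$ has two components which
meet transversely, and that the closure of the Hecke curves is the
partial desingularization of a moduli space of bundles of even degree.
Chung and Lee \cite{CL} studied $k=3$.

We solve Problem \ref{prob} for $k=2$ and all $r$ and $d$. The
classical Hecke curves have degree $r$, so for $r>2$ something else
must take their place. To describe it, write $[F]=(\rk F,\deg F)$ for
the \emph{class} of a sheaf $F$. There is a unique $a=(r_a,d_a)$ with
$0<r_a<r$ and $r_ad-rd_a=1$. Put
\[
b=(r_b,d_b)=(r,d)-a,\qquad c=(r_c,d_c)=b-a,\qquad e=r_ar_b(g-1)+1 .
\]
Passing to dual bundles interchanges $r_a$ and $r_b$, so \emph{we
assume $r_a\le r_b$}. Let $U_v$ be the moduli space of semistable
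sheaves of class $v$. When $r=2$ we have $c=(0,1)$ and $U_c=X$.

Let $J\subset U_a\times U_b$ be the variety of pairs $(A,B)$ with
$\det A\otimes\det B\cong\Lambda$. The spaces $\Ext^1(B,A)$ form a
vector bundle $\cW$ of rank $e$ over $J$. Every nonsplit extension is
stable, so conics in the fibers of $\pp\cW\to J$ give one family of
stable maps to $\cN$. The other family comes from the following
objects.

\begin{definition}\label{def}
A \emph{Hecke triple} $(S,C,V)$ consists of a semistable bundle $S$ of
class $2a$, a stable sheaf $C$ of class $c$ and a 2-dimensional
subspace $V\subset\Ext^1(C,S)$. It is \emph{semistable} (resp.\
\emph{stable}) if
\[
\dim\,\bigl(V\cap\Ext^1(C,A')\bigr)\le1\qquad(\text{resp. }=0)
\]
for every subbundle $A'\subset S$ of class $a$.
\end{definition}

The semistable triples with $\det S\otimes\det C\cong\Lambda$ have a
projective moduli space $\cM$, which is a GIT quotient. Let $\tcM$ be
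its partial desingularization in the sense of Kirwan \cite{Kir}. For
$r=2$ the plane $V$ is all of $\Ext^1(C,S)$ and $\cM$ is the space
$\cM_X$ of \cite{Kiem}.

\begin{theorem}\label{thmA}
Let $\bM=\obMz(\cN,2)$.

(1) The stack $\bM$ has exactly two irreducible components. The
\emph{extension component} $\bM_E\cong\obMz(\pp\cW/J,2)$ is smooth of
dimension $n+e-1$, and the \emph{Hecke component} $\bM_H$ has
dimension $n+1$. They meet along the locus in $\bM_E$ where
$\Hom(A,B)\ne0$, and $\bM$ is smooth elsewhere.

(2) The blowup $\hbM$ of $\bM$ along $\bM_E$ is a smooth
Deligne--Mumford stack whose coarse moduli space is $\tcM$. The
morphism $\hbM\to\bM_H$ is a resolution which contracts no divisor.
Its fiber over a point of $\bM_E$ lying over $(A,B)$ is
$\pp\Hom(A,B)$.
\end{theorem}

This determines the virtual class, and so expresses the degree 2
Gromov--Witten invariants of $\cN$ as integrals over two explicit
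orbifolds. Let $\cK$ be the complex on $J$ with fibers $R\Hom(A,B)$.
Let $\lambda$ be the line bundle on $\bM_E$ whose fiber at
$f:\Gamma\to\pp\cW$ is $H^1(\Gamma,f^*\cO(-1))$.

\begin{corollary}\label{cor}
$[\bM]^{vir}=[\bM_H]+c_{e-2}(-\cK\otimes\lambda)\cap[\bM_E]$.
\end{corollary}

In rank 2 the partial desingularization is the Hecke component itself.
In higher rank this depends on the residue of $d$.

\begin{theorem}\label{thmB}
(1) The following are equivalent:
\begin{enumerate}
\item[(a)] $r=2$ or $d\equiv\pm2\pmod r$;
\item[(b)] the stack $\bM_H$ is smooth;
\item[(c)] $\tcM$ maps isomorphically onto the coarse space of $\bM_H$.
\end{enumerate}
When they hold, $\bM$ is reduced and its two components meet
transversely.

(2) Suppose $d\equiv\pm1\pmod r$. At a point of $\bM_E$ with
$\dim\Hom(A,B)=m$, the stack $\bM$ is, up to a smooth factor, the
scheme of complexes
\begin{equation}\label{model}
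\{(y,\Phi)\in\cc^m\times\Hom(\cc^m,\cc^{m+e-2})\;|\;\Phi y=0\}
\end{equation}
at the origin. In particular $\bM$ is reduced and $\bM_H$ is normal
and Cohen--Macaulay.
\end{theorem}

Problem \ref{prob} is not settled here for $k\ge3$, and we do not
treat the Hilbert and Chow schemes of conics, which are described for
$r=2$ in \cite{Kiem}.

In \S2 we construct rational curves in $\cN$, and in \S3 we show that
there are no others in degree 2. In \S4 we find the equations of $\bM$
along $\bM_E$. In \S5 we construct a family of stable maps from
Kirwan's blowups. Theorem \ref{thmA} and Corollary \ref{cor} are
proved in \S6 and Theorem \ref{thmB} in \S7.

The idea that a partial desingularization parameterizes stable maps
comes from \cite{Kiem}, where it is attributed to Thaddeus. The use of
elementary modifications along exceptional divisors in \S5 follows
\cite{NR,Ber,CCK}.

\section{Examples of rational curves in $\cN$}

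\subsection{Conventions}\label{conv}
From now on we let the determinant vary. Thus we replace $\cN$ by
$U=U_{a+b}$ and $J$ by $U_a\times U_b$, we drop the condition on
determinants in $\cM$, and we put $n=\dim U=r^2(g-1)+1$. Every
rational curve in $U$ lies in a fiber of $\det$, so its degree is
still defined.

It suffices to prove the theorems in this form. Indeed $Pic^0(X)$ acts
by tensor product on each moduli space or stack $\mathcal Y$ that
occurs. If $\mathcal Y_\Lambda$ is its fiber over $\Lambda$, then
$\mathcal Y_\Lambda\times Pic^0(X)\to\mathcal Y$ is an \'etale cover,
compatible with all our morphisms and blowups. The fibers over
$\Lambda$ of $J$, of $\cM$ and of the variety $Z$ below are
irreducible, because moduli spaces of bundles with fixed determinant
are irreducible.

Projective spaces parameterize lines. We often use that $\Ext^2$
vanishes on $X$, so that $\Ext^1$ is right exact in both variables.

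\subsection{Extensions}
For classes $u,v$ put $\langle u,v\rangle=r_ud_v-r_vd_u$. A sheaf $F$
of primitive class is stable exactly when
$\langle[F'],[F]\rangle>0$ for all $0\ne F'\subsetneq F$. We call
$(u,v)$ \emph{adjacent} if $r_u>0$, $r_v\ge0$ and
$\langle u,v\rangle=1$. Then $U_u$ is a smooth irreducible fine moduli
space of dimension $r_u^2(g-1)+1$, and likewise for $U_v$. For
$A\in U_u$ and $B\in U_v$ we have
\[
\Hom(B,A)=0,\qquad \dim\Ext^1(B,A)=r_ur_v(g-1)+1 .
\]
The pairs $(a,b)$ and $(a,c)$ are adjacent. Part (1) of the next lemma
is well known; see \cite[\S3]{Sun}.

\begin{lemma}\label{adj}
Let $(u,v)$ be adjacent.
\begin{enumerate}
\item A nonsplit extension $0\to A\to E\to B\to0$ with $A\in U_u$ and
$B\in U_v$ is stable.
\item If $E\in U_{u+v}$ and $A\subset E$ has class $u$, then $A$ and
$E/A$ are stable.
\item Suppose $r_u\le r_v$. Let $A\in U_u$, $B\in U_v$ and let
$L\subset\Hom(A,B)$ be a subspace. Then $A\otimes L\to B$ is injective
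or surjective. If $\dim L=1$, it is injective with stable cokernel.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the class of a sheaf as $pu+qv$ with $p,q\in\zz$, and put
$w=q-p$. A nonzero proper subsheaf of a stable sheaf of class $u$, $v$
or $u+v$ has $q<0$, $p>0$ or $w<0$ respectively.

(1) A nonzero proper subsheaf of $A$ has $q\le-1$ and positive rank,
hence $p\ge1$ and $w\le-2$. A nonzero proper subsheaf of $B$ has
$p\ge1$ and rank less than $r_u+r_v$, hence $w<0$. Let
$0\ne F\subsetneq E$. If $F\to B$ is not onto, these bounds and
$w(A)=-1$ give $w(F)<0$. If it is onto, then $F\cap A$ is neither $0$
nor $A$, so $w(F)\le-2+1$.

(2) Let $0\ne F\subset A$, so that $p>q$. If $q\ge0$, then
$\rk F\le r_u$ forces $(p,q)=(1,0)$ and $F=A$. Hence $A$ is stable.
For $E/A$ we may assume $r_v>0$. Let $A\subset F\subsetneq E$. If
$p\le1$, then $q\le0$, and $\rk F\ge r_u$ forces $F=A$. Otherwise the
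coefficient $p-1$ of $u$ in $[F/A]$ is positive, as required.

(3) Assume $L\ne0$. The image has $q\ge0$ and $p\ge0$, and $p=0$ only
if it equals $B$. If $q\ge1$, then $p=0$ for reasons of rank. If
$q=0$, the kernel is zero or has the slope of $A$. It is therefore
$A\otimes L'$ for a subspace $L'\subset L$, and $L'$ must be zero.
Finally a surjection $A\to B$ would be an isomorphism since
$r_u\le r_v$. So every nonzero map $A\to B$ is injective, and its
cokernel is stable by (2) for the pair $(u,v-u)$.
\end{proof}

Let $\cA,\cB$ be universal bundles for $U_a,U_b$. The universal
extension
\begin{equation}\label{univ}
0\to\cA\otimes\cO_{\pp\cW}(1)\to\cE\to\cB\to0
\end{equation}
on $\pp\cW\times X$ defines a morphism $\theta:\pp\cW\to U$. By Lemma
\ref{adj}, $\pp\cW$ is the moduli space of stable bundles $E$ together
with a subsheaf of class $a$.

Let $Z\to J$ be the scheme of triples $(A,B,[\varphi])$ with
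$0\ne\varphi\in\Hom(A,B)$. If $\cK$ is locally represented by a map of
vector bundles $\delta:K^0\to K^1$, then $Z$ is defined in $\pp K^0$
by $\delta\varphi=0$.

\begin{lemma}\label{Z}
$Z$ is the projective bundle over $U_a\times U_c$ with fibers
$\pp\Ext^1(C,A)$. It is smooth and irreducible, with
\[
\dim Z=e+\dim U_c=\dim J-(e-1).
\]
At a general point of $Z$ we have $\dim\Hom(A,B)=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{adj} (1) and (3), both schemes represent flat families
of nonsplit sequences $0\to A\to B\to C\to0$ of stable sheaves, up to
twisting by line bundles from the base. The dimension follows.

If $r=2$, then $A^{-1}\otimes B$ is a line bundle of degree 1 and
$\dim\Hom(A,B)\le1$. Let $r\ge3$. The inequality $\dim Z<\dim J$ holds
in the same way for any adjacent pair $(u,v)$ with $0<r_u\le r_v$, so
$\Hom$ vanishes at a general point of $U_u\times U_v$. By dualizing,
this is also true when $r_u\ge r_v>0$. Hence $\Hom(A,C)=0$ for general
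$(A,C)$, and then $\Hom(A,B)=\Hom(A,A)=\cc$.
\end{proof}

We also write points of $Z$ as $z=(A,C,\ell)$, where $\ell$ is a line
in $\Ext^1(C,A)$.

\subsection{Curves of Hecke type}
From here on $w(F)=q-p$, where $[F]=pa+qb$. Let $S$ be semistable of
class $2a$ and let $C\in U_c$. If $A'\subset S$ has class $a$, then
$A'$ and $S/A'$ are stable and $\Ext^1(C,A')$ injects into
$\Ext^1(C,S)$.

\begin{lemma}\label{hecke}
Let $0\to S\to E_v\to C\to0$ be the extension with class $v\ne0$. Then
$E_v$ is stable unless $v\in\Ext^1(C,A')$ for some $A'\subset S$ of
class $a$. In that case there is an exact sequence
\[
0\to B'\to E_v\to S/A'\to0,
\]
where $B'\in U_b$ is the extension of $C$ by $A'$ with class $v$.
\end{lemma}

\begin{proof}
A nonzero subsheaf of $S$ has $q\le0$ and $p\ge1$. So it has
$w\le-1$, with equality only if its class is $a$. A nonzero proper
subsheaf of $C$ has $p+q\ge1$. If it also had $q\ge p$, its rank would
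be at least $r_a+r_b$ when $p\ge1$ and at least $r_b-pr_c$ when
$p\le0$. Both exceed $r_c$, so it has $w<0$.

Now let $0\ne F\subsetneq E_v$ have $w(F)\ge0$. Then $w(F)\ge1$
because $r$ and $d$ are coprime. As $w(C)=2$, the sheaf $F$ maps onto
$C$ and $F\cap S$ has class $a$. Hence $v\in\Ext^1(C,F\cap S)$. The
last assertion follows from Lemma \ref{adj} (1).
\end{proof}

Thus a Hecke triple $(S,C,V)$ is stable exactly when $E_v$ is stable
for all $0\ne v\in V$. The universal extension
\begin{equation}\label{heckeseq}
0\to\cO(1)\boxtimes S\to\cE\to\cO\boxtimes C\to0
\end{equation}
on $\pp V\times X$ then defines a morphism $\pp V\to U$, which we say
is of \emph{Hecke type}. For $r=2$ these are the Hecke curves of
\cite{NR}.

\section{Classification of stable maps of degree 2}

We start from the degree formula of Sun.

\begin{theorem}[{\cite[\S2]{Sun}; see also \cite[\S1]{MT}}]\label{sun}
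Let $f:\pp^1\to U$ be given by a bundle $\cE$ on $\pp^1\times X$. Let
$0=\cE_0\subset\cdots\subset\cE_s=\cE$ be the Harder--Narasimhan
filtration relative to $X$, so that $\cF_i=\cE_i/\cE_{i-1}$ is torsion
free and restricts to a sum of copies of $\cO(\alpha_i)$ on a general
$\pp^1\times\{x\}$, with $\alpha_1>\cdots>\alpha_s$. Let $E_i$ be the
restriction of $\cE_i$ to a general $\{t\}\times X$. Then
\[
\deg f=r\sum_{i=1}^sc_2\bigl(\cF_i(-\alpha_i)\bigr)
-\sum_{i=1}^{s-1}(\alpha_i-\alpha_{i+1})\,w(E_i).
\]
Moreover $c_2(\cF_i(-\alpha_i))\ge0$, with equality if and only if
$\cF_i(-\alpha_i)$ is the pull-back of a bundle on $X$.
\end{theorem}

In particular a map of degree $k$ to a fiber of $\pp\cW\to J$ has
degree $k$ in $U$, and a map of Hecke type has degree 2.

\begin{proposition}\label{class}
A map $\pp^1\to U$ of degree 1 lifts uniquely to a line in a fiber of
$\pp\cW\to J$. A stable map $f:\Gamma\to U$ of degree 2 is of exactly
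one of the following types.
\begin{enumerate}
\item[(i)] $f$ is of Hecke type, given by a stable triple which is
unique up to isomorphism.
\item[(ii)] $f$ lifts to a stable map of degree 2 to a fiber of
$\pp\cW\to J$. The lift is unique.
\item[(iii)] $\Gamma$ is a union of two lines whose lifts determine
different subsheaves $A_1,A_2$ of the bundle $E$ at the node. In this
case $A_1\cap A_2=0$ and $E/(A_1\oplus A_2)\in U_c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $\Gamma=\pp^1$ and $1\le\deg f\le2$. Each $w(E_i)$
with $0<i<s$ is negative, and it equals $-1$ only if $[E_i]=a$. Hence
$s\le2$.

If $s=2$, all the $c_2$ terms vanish. When $w(E_1)=-1$, Lemma
\ref{adj} (2) shows that $\cE_1$ defines a lift of $f$ to a fiber of
$\pp\cW$, of degree $\alpha_1-\alpha_2$. When $w(E_1)=-2$, we have
$[E_1]=2a$ and $\alpha_1-\alpha_2=1$, so a twist of $\cE$ has the form
\eqref{heckeseq}.

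If $s=1$, then $r=2$, and we may assume $\alpha_1=0$ and
$c_2(\cE)=1$. On some fiber $\pp^1\times\{x\}$ the bundle $\cE$ has a
quotient $\cO(-j)$ with $j\ge1$. The kernel of
$\cE\to\cO_{\pp^1\times\{x\}}(-j)$ is generically trivial on the
fibers and has $c_2=1-j$. The last assertion of Theorem \ref{sun}
holds for all such bundles \cite[Lemma 2.2]{Sun}, so $j=1$ and the
kernel is a pull-back. Again a twist of $\cE$ has the form
\eqref{heckeseq}.

In both cases leading to \eqref{heckeseq}, $S$ is a subsheaf of a
stable bundle $E$. A subsheaf of $S$ with $q\ge1$ would have $p\ge2$
and rank greater than $2r_a$, so $S$ is semistable. For the stability
of $C$ we may assume $r_c>0$. If $S\subset F\subsetneq E$ and
$p+q\le2$, then $q\le0$ and $\rk F\le2r_a+qr_c$, which forces $F=S$.
Hence $C$ is stable. The triple is stable by Lemma \ref{hecke}. It is
determined by $f$, since $S$ is the direct image of $\cE(-1)$ on $X$
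and the direct image of $\cE(-2)$ is zero.

A nonconstant lift of a rational curve to a fiber of $\pp\cW$ is
unique, because its subsheaf must be $\cE_1$. Types (i) and (ii) are
distinguished by the generic splitting type of $\cE$. If $\Gamma$ is
reducible, it consists of two lines, and their lifts either agree at
the node or do not. In the second case $A_1\to E/A_2$ is nonzero, and
we apply Lemma \ref{adj} (3).
\end{proof}

\begin{lemma}\label{unobs}
If $f$ is of type (i) or (iii), then $H^1(\Gamma,f^*TU)=0$. Hence
$\bM$ is smooth of dimension $n+1$ at $f$.
\end{lemma}

\begin{proof}
In type (i), choose sufficiently many general points $x_j\in X$. Then
$f^*TU$, whose fibers are $H^1(X,End\,E_v)$, is a quotient of
$\bigoplus_jEnd\,\cE|_{\pp^1\times\{x_j\}}$. The summands of the
latter have degree $\ge-1$.

In type (iii), let $l_1,l_2$ be the two lines. On $l_i$ we have an
exact sequence
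\[
T\pp\cW|_{l_i}\to TU|_{l_i}\to\Ext^1(A_i,E/A_i)\otimes\cO(-1)\to0
\]
(see \eqref{tri} below), whose first term is globally generated. So
$H^1(TU|_{l_i})=0$, and the values at the node of the sections of
$TU|_{l_i}$ form the kernel of $\Ext^1(E,E)\to\Ext^1(A_i,E/A_i)$. By
Serre duality the annihilator of this kernel is
$\Hom(E/A_i,A_i\otimes K_X)\subset\Hom(E,E\otimes K_X)$. The two
annihilators meet in zero because $A_1\cap A_2=0$. Hence
$H^0(TU|_{l_1})\oplus H^0(TU|_{l_2})\to T_EU$ is onto, and the
normalization sequence gives the vanishing.
\end{proof}

\section{The extension component}

In this section we embed $\bM_E=\obMz(\pp\cW/J,2)$ in $\bM$ and blow
it up. The stack $\bM_E$ is a fiber bundle over $J$ with fiber
$\obMz(\pp^{e-1},2)$. It is smooth and irreducible of dimension
$\dim J+3e-4=n+e-1$.

Let $\mathcal P\subset End\,\cE$ be the sheaf of endomorphisms which
preserve the subbundle in \eqref{univ}. The quotient is
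$Hom(\cA,\cB)(-1)$. Along $X$, the first direct images of $\mathcal P$
and $End\,\cE$ are $T\pp\cW$ and $\theta^*TU$, and both zeroth direct
images consist of the scalars. So there is a distinguished triangle
\begin{equation}\label{tri}
T\pp\cW\to\theta^*TU\to\cK\otimes\cO(-1)[1].
\end{equation}

Fix $f:\Gamma\to\pp\cW$ in $\bM_E$, lying over $(A,B)$, and put
$m=\dim\Hom(A,B)$. By Riemann--Roch, $\dim\Ext^1(A,B)=m+e-2$. Let $Q$
be the smooth base of a versal deformation of $\Gamma$. Let $H$ and
$H_E$ be the schemes of morphisms from the fibers of this deformation
to $U$ and to $\pp\cW$. Near $f$ they are smooth charts for $\bM$ and
$\bM_E$. Since $f^*T\pp\cW$ is globally generated, $H_E$ is smooth
over $Q$.

Let $\rho$ be the projection of the universal curve over $H_E$, and
write $f$ also for the universal map. We have
$R\rho_*f^*\cO(-1)=\lambda[-1]$, so \eqref{tri} gives a triangle
\begin{equation}\label{tri2}
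T_{H_E/Q}\to R\rho_*f^*\theta^*TU\to\cK\otimes\lambda .
\end{equation}
At the point $f$ this says
\begin{gather}
0\to T_{H_E/Q}\to H^0(f^*\theta^*TU)\to\Hom(A,B)\otimes\lambda\to0,
\label{tan}\\
H^1(f^*\theta^*TU)=\Ext^1(A,B)\otimes\lambda .\label{obs}
\end{gather}

\begin{lemma}\label{closed}
$\bM_E\to\bM$ is a closed immersion, with image the maps of type (ii).
If $I$ is its ideal sheaf, then
$\operatorname{Proj}\operatorname{Sym}(I/I^2)\cong\bM_E\times_JZ$.
\end{lemma}

\begin{proof}
The morphism is proper, and it is unramified by \eqref{tan}. By the
uniqueness of lifts, it is injective on points and bijective on
automorphism groups. Hence it is a closed immersion.

As $H_E$ is smooth over $Q$, the conormal sheaf is the kernel of
$\Omega_{H/Q}|_{H_E}\to\Omega_{H_E/Q}$. The sheaf
$\Omega_{H/Q}|_{H_E}$ is the zeroth cohomology of the dual of the
middle term of \eqref{tri2}. Therefore
\begin{equation}\label{conormal}
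I/I^2\cong\operatorname{coker}(\delta^\vee)\otimes\lambda^{-1},
\end{equation}
and the second assertion follows from the definition of $Z$.
\end{proof}

\begin{proposition}\label{local}
(1) The blowup $\hbM$ of $\bM$ along $\bM_E$ is smooth, with
exceptional divisor $\bM_E\times_JZ$. If $m=0$, then $\bM=\bM_E$
near $f$.

(2) If $A\otimes\Hom(A,B)\to B$ is injective, then near $f$ the chart
$H$ is analytically the product of \eqref{model} and a smooth space.
\end{proposition}

\begin{proof}
By deformation theory \cite[I.2, II.1.7]{Kol}, $H$ is locally defined
by $h^1(f^*\theta^*TU)$ equations in a scheme $T$ which is smooth over
$Q$ of relative dimension $h^0(f^*\theta^*TU)$. By \eqref{tan} we can
choose coordinates $(x,y)$ on $T$, with $y\in\cc^m$, such that
$H_E=\{y=0\}$. There are $m+e-2$ equations by \eqref{obs}, and they
vanish on $H_E$. So they have the form
\[
\Phi(x,y)\,y=0
\]
for an $(m+e-2)\times m$ matrix $\Phi$. The transpose of $\Phi(x,0)$
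presents $I/I^2$. If $m=0$, then $H=H_E$.

(1) On the blowup of $T$ along $H_E$ write $y=t\eta$ with
$[\eta]\in\pp^{m-1}$, and let $H'$ be defined by
$\Phi(x,t\eta)\,\eta=0$. By Lemma \ref{closed},
\[
H'\cap\{t=0\}=H_E\times_JZ .
\]
By Lemma \ref{Z} this scheme is smooth, and its codimension in the
divisor $\{t=0\}$ is $(m-1)+(e-1)$, which is the number of equations.
Hence $H'$ is smooth along this divisor and transverse to it. Away
from the divisor $H'$ coincides with $H$. So $H'$ is the proper
transform of $H$, that is, the blowup of $H$ along $H_E$. Together
with Lemma \ref{unobs}, this proves (1).

(2) Near $(A,B)$, represent $\cK$ by an $(m+e-2)\times m$ matrix
$\delta$ which vanishes at $(A,B)$. Up to sign, its derivative along
$U_b$ is the natural map
\[
\Ext^1(B,B)\to\Ext^1\bigl(A\otimes\Hom(A,B),B\bigr),
\]
which is onto by hypothesis. So the entries of $\delta$ are part of a
coordinate system on $J$, and hence on $H_E$. By \eqref{conormal} they
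generate the same ideal as the entries of $\Phi(x,0)$, namely the
$(m-1)$-st Fitting ideal of $I/I^2$. The two matrices have the same
size, so the entries of $\Phi(x,0)$ are also part of a coordinate
system on $H_E$. Therefore $y$ and the entries of $\Phi(x,y)$ are part
of a coordinate system on $T$.
\end{proof}

\section{Hecke triples and partial desingularization}

\subsection{The moduli space and its blowups}
Write $U_{2a}=R\git G$ in the usual way, where $R$ is a smooth
irreducible open subset of a Quot scheme and $G$ is a projective
linear group. The spaces $\Ext^1(C,S)$ form a vector bundle of rank
$2r_ar_c(g-1)+2$ over $R\times U_c$, and its Grassmannian bundle of
planes parameterizes Hecke triples. We linearize the action of $G$ by
the Pl\"ucker bundle twisted by a high power of the polarization of
the base. Semistability is then tested by the Pl\"ucker weights of
those one-parameter subgroups which have a limit in $R$ (see
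\cite{Re}). A nontrivial such subgroup corresponds to a subbundle
$A'\subset S$ of class $a$, and its Hilbert--Mumford weight is a
positive multiple of
\[
1-\dim\,\bigl(V\cap\Ext^1(C,A')\bigr).
\]
So GIT (semi)stability agrees with Definition \ref{def}. Let $R_0$ be
the semistable locus and $\cM=R_0\git G$. This is an irreducible
projective variety of dimension $4e-3+\dim U_c=n+1$.

The closed orbits which are not stable are those of the direct sums
\[
z_1\oplus z_2=(A_1\oplus A_2,\,C,\,\ell_1\oplus\ell_2),\qquad
z_i=(A_i,C,\ell_i)\in Z .
\]
The stabilizer is $PGL(2)$ if $z_1=z_2$ and $\cc^*$ otherwise.

Kirwan's construction \cite{Kir} therefore has two steps. Let
$\Delta_0\subset R_0$ be the smooth locus of triples $z\oplus z$, so
that $\Delta_0\git G=Z$. Let $R_1$ be the semistable locus in the
blowup of $R_0$ along $\Delta_0$. Let $\Delta_1\subset R_1$ be the
smooth locus of points fixed by a conjugate of the above $\cc^*$, and
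let $R_2$ be the semistable locus in the blowup of $R_1$ along
$\Delta_1$. Every point of $R_2$ is stable and $\tcM=R_2/G$. We write
$D_i\subset R_i$ for the exceptional divisor of the $i$-th blowup, and
$\cD\subset\tcM$ for the divisor lying over $Z$.

We use two facts from \cite[\S\S6,7]{Kir}. A point of a blowup outside
the exceptional divisor is semistable exactly when the orbit closure
of its image misses the center. A point of the exceptional divisor is
semistable exactly when it is so in the projectivized normal space,
for the action of the stabilizer.

\subsection{Elementary modifications}
Call a bundle $E$ \emph{nearly stable} if there is an exact sequence
\[
0\to B\to E\to A\to0,\qquad A\in U_a,\ B\in U_b,
\]
possibly split. These bundles form a Harder--Narasimhan stratum. It is
smooth, with normal space $\Ext^1(B,A)$ (see \cite{AB}). Let $\cE$ be
a family of stable or nearly stable bundles over a smooth variety $T$.
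At a nearly stable member, the Kodaira--Spencer map induces
\[
\nu_t:T_tT\to\Ext^1(B,A).
\]
We call $\cE$ \emph{transverse} if all the maps $\nu_t$ are onto. The
nearly stable members then form a smooth closed subvariety
$Y\subset T$, whose normal space at $t$ is identified by $\nu_t$ with
$\Ext^1(B,A)$.

\begin{lemma}\label{modif}
(1) Let $D\subset T$ be a smooth divisor of nearly stable members, and
let $\cA_D$ be the quotient of $\cE|_{D\times X}$ of class $a$. The
fiber at $t\in D$ of $\ker(\cE\to\cA_D)$ is the extension of $B$ by
$A$ whose class is the image under $\nu_t$ of a normal vector to $D$.

(2) If $\cE$ is transverse, then $T-Y\to U$ extends to the blowup of
$T$ along $Y$. On the exceptional fibers $\pp\Ext^1(B,A)$ the
extension is $\theta$.
\end{lemma}

\begin{proof}
Let $\tau$ be a local equation of $D$. In frames adapted to the
subbundle of class $b$, the modification changes the transition
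matrices as follows:
\[
\begin{pmatrix}\beta&\gamma'\\ \tau\gamma&\alpha\end{pmatrix}
\longmapsto
\begin{pmatrix}\beta&\tau\gamma'\\ \gamma&\alpha\end{pmatrix}.
\]
At $\tau=0$ the cocycle $\gamma$ represents $\nu_t(\partial_\tau)$.
This proves (1). For (2), apply (1) to the exceptional divisor and use
Lemma \ref{adj} (1).
\end{proof}

Let $P_i\to R_i$ be the $\pp^1$-bundle with fibers $\pp V$, and let
$\cE_0$ be the universal extension of $C$ by $S$ on $P_0\times X$. By
Lemma \ref{hecke} its members are stable or nearly stable.

\begin{lemma}\label{normal}
The family $\cE_0$ is transverse. At a triple $z\oplus z$, with $z$
lying over $(A,B)\in J$, the maps $\nu$ identify the normal space of
$\Delta_0$ in $R_0$ with
\[
\Ext^1(B,A)\otimes H^0(\pp V,T\pp V)=\Ext^1(B,A)\otimes sl(V).
\]
\end{lemma}

\begin{proof}
Let $E_v$ be nearly stable, with $A'$ and $B'$ as in Lemma
\ref{hecke}. A cocycle with values in $Hom(E_v,S)$ deforms $E_v$
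together with its subsheaf $S$, and $P_0$ is a complete family of such
pairs. So the image of the Kodaira--Spencer map contains the image of
$\Ext^1(E_v,S)$. The natural map $\Ext^1(E_v,S)\to\Ext^1(B',S/A')$ is
onto, which proves transversality.

At $z\oplus z$ we may write $S=A\otimes V$. The member over a line
$u\subset V$ has $B'=B\otimes u$ and $S/A'=A\otimes V/u$. Thus every
member over $\Delta_0$ is nearly stable. If $N$ is the normal space of
$\Delta_0$, the maps $\nu$ give a $PGL(V)$-equivariant surjection
\[
N\otimes\cO_{\pp V}\to\Ext^1(B,A)\otimes T\pp V .
\]
Since $sl(V)$ is irreducible, the image of
$N\to\Ext^1(B,A)\otimes sl(V)$ has the form $W'\otimes sl(V)$, and
surjectivity gives $W'=\Ext^1(B,A)$. Finally
$\dim N=\dim\cM-(\dim Z-3)=3e$ by Lemma \ref{Z}.
\end{proof}

\subsection{The family of stable maps}
Let $M$ and $M_E$ be the coarse spaces of $\bM$ and $\bM_E$.

\begin{theorem}\label{family}
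There is a morphism $\psi:\tcM\to M$ which sends a stable triple to
its curve of Hecke type. It maps $\tcM-\cD$ bijectively onto $M-M_E$,
and it induces a bijection $\cD\to M_E\times_JZ$.
\end{theorem}

\begin{proof}
\emph{The first blowup.} By Lemma \ref{normal}, a point of $D_1$ over
$z\oplus z$ is given by a binary quadratic form $\xi$ with values in
$W=\Ext^1(B,A)$. By the Hilbert--Mumford criterion, $\xi$ is stable if
it has no zero on $\pp V$ and semistable if it has no double zero.

Pull $\cE_0$ back to $P_1$ and modify it along $P_1|_{D_1}$. We get a
family $\cE_1$ whose member at $([\xi],u)$ is the extension of $B$ by
$A$ with class $\xi(u)$, by Lemma \ref{modif} (1). This is stable if
$\xi(u)\ne0$ and equals $A\oplus B$ otherwise. Varying $\xi$ shows
that $\cE_1$ is transverse over $D_1$, and elsewhere this follows from
Lemma \ref{normal}. Let $Y_1\subset P_1$ be its nearly stable locus.
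There is no point of $Y_1$ over a stable point of $R_1$.

The points of $\Delta_1$ are the triples $z_1\oplus z_2$ with
$z_1\ne z_2$ and the forms $\xi=\omega\otimes\kappa$, where
$\omega\in W$ and $\kappa$ is a scalar form with distinct zeros. These
are exactly the points of $R_1$ over which $Y_1$ has two points.
Indeed, off $D_1$, two such points give two distinct subbundles of
class $a$ by semistability, and these split the triple.

\emph{Local structure along $\Delta_1$.} Fix $x\in\Delta_1$. Let
$u_+,u_-$ be the two points of $Y_1$ over $x$, and let $W_\pm$ be the
normal spaces of $Y_1$ there. On the rest of the fiber, $\cE_1$ has a
constant stable member $E$. We claim that $\nu_{u_\pm}$ maps the
tangent line of the fiber onto a line $\omega_\pm\subset W_\pm$ which
represents $E$. For $\xi=\omega\otimes\kappa$ this is clear, with
$W_\pm=W$ and $\omega_\pm=\cc\omega$. For $z_1\oplus z_2$, let $B_i$
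be the extension of $C$ by $A_i$, with class $v_i\in\ell_i$. The
bundle $E_{v_1+sv_2}$ is the extension of $B_1$ by $A_2$ whose class
is $s$ times the pull-back of $v_2$ along $B_1\to C$. This pull-back
is nonzero because $E$ is stable. So the claim holds with
\begin{equation}\label{Wpm}
W_+=\Ext^1(B_1,A_2),\qquad W_-=\Ext^1(B_2,A_1).
\end{equation}

By the claim, $Y_1\to R_1$ is an immersion at $u_\pm$. Its two
branches $Y_\pm$ through $x$ are smooth, with normal spaces
$N_\pm=W_\pm/\omega_\pm$. The group $\cc^*$ fixing $x$ acts on $W_\pm$
by a character, since it acts by scalars on the two stable factors of
the member at $u_\pm$. By the claim this is its character on the
tangent line of the fiber at $u_\pm$. The two characters are
nontrivial and opposite, so the equivariant surjections
$T_xR_1\to N_\pm$ are jointly surjective. Therefore $Y_+$ and $Y_-$
meet transversely, their intersection is $\Delta_1$, and its normal
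space is $N_+\oplus N_-$.

Choose $e-1$ local equations $y^\pm$ for $Y_\pm$. For a suitable fiber
coordinate $s_\pm$, the ideal of $Y_1$ at $u_\pm$ is $(s_\pm,y^\pm)$.

\emph{The second blowup.} The points of $D_2$ over $x$ are the
$[n_+:n_-]\in\pp(N_+\oplus N_-)$ with $n_+\ne0$ and $n_-\ne0$. Near
such a point both $(y^+)$ and $(y^-)$ become the ideal $(t)$ of $D_2$.
The complement $R_2-D_2$ maps to the stable locus of $R_1$. So the
inverse image scheme $Y_2\subset P_2$ of $Y_1$ lies over $D_2$ and has
local equations $s_\pm=t=0$.

It follows that the blowup of $P_2$ along $Y_2$ is a flat family of
nodal curves of genus 0 over $R_2$. It maps to the blowup of $P_1$
along $Y_1$, and hence to $U$ by Lemma \ref{modif} (2). The fiber over
$[n_+:n_-]$ is a chain of three rational curves. The middle one is
contracted to $E$. The other two map, through $\theta$, as the lines
in $\pp W_\pm$ passing through $\omega_\pm$ in the directions $n_\pm$.
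Stabilizing this family gives a morphism $R_2\to M$. It is
$G$-invariant on the dense set of stable triples, hence everywhere, so
it descends to $\psi$.

\emph{Bijectivity.} The orbits of stable triples correspond
bijectively to the maps of type (i), by Proposition \ref{class}.

The other points of $\tcM-\cD$ are given by an unordered pair
$z_1\ne z_2$ with the same $C$ and a point of $\pp N_+\times\pp N_-$.
By \eqref{Wpm} they give maps of type (iii), with subsheaves
$A_1,A_2\subset E$. Conversely, a map of type (iii) determines
$C=E/(A_1\oplus A_2)$ and the stable extensions $B_1=E/A_2$ and
$B_2=E/A_1$ of $C$, hence $z_1$ and $z_2$. We have $E=E_{v_1+v_2}$, so
$z_1\ne z_2$ by stability of $E$. The two lines then determine a point
of $\pp N_+\times\pp N_-$. These constructions are mutually inverse.

Finally consider the points of $\cD$ over $z$. The orbits of stable
forms $\xi$ are the degree 2 maps $\pp^1\to\pp W$ up to
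reparameterization. The stabilizer of $[\omega\otimes\kappa]$ is the
normalizer of $\cc^*$, which interchanges $u_+$ and $u_-$. So the
remaining orbits are given by a point $[\omega]\in\pp W$ and an
unordered pair of lines through it. These are the stable maps to
$\pp W$ with reducible domain.
\end{proof}

The last paragraph recovers, on points, the description of
$\obMz(\pp W,2)$ in \cite[\S4]{Kiem}.

\section{The stack of stable maps of degree 2}

\noindent\underline{Proof of Theorem \ref{thmA}.}
By Theorem \ref{family}, the image $M_H$ of $\psi$ is the union of
$M-M_E$ and the locus in $M_E$ where $\Hom(A,B)\ne0$. It is closed and
irreducible of dimension $n+1$. It does not contain $M_E$, because
$\dim Z<\dim J$. Hence $M_H$ and $M_E$ are the irreducible components
of $M$. We give $\bM_H$ the reduced structure. The remaining
assertions of (1) follow from Lemmas \ref{unobs} and \ref{closed} and
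Proposition \ref{local} (1).

By the same proposition, $\hbM$ is smooth and maps birationally onto
$\bM_H$ with the stated fibers. Let $M^\circ\subset M_H$ be the
complement of the closed subset of $M_E$ where $\dim\Hom(A,B)\ge2$,
and let $\widehat M$ be the coarse space of $\hbM$. By Lemma \ref{Z},
the complement of the preimage of $M^\circ$ has codimension at least 2
both in $\widehat M$ and in $\tcM$. In particular no divisor is
contracted.

It remains to prove $\widehat M\cong\tcM$. Both varieties are normal
and $\mathbb Q$-factorial, and both are projective over $M_H$ and
bijective over $M^\circ$. So over $M^\circ$ both are the normalization
of $M^\circ$. This isomorphism in codimension 1 matches $\cD$ with the
exceptional divisor $\widehat D$ of $\widehat M$. The divisor
$-\widehat D$ is ample over $M_H$ by construction. We show that $-\cD$
is also ample over $M_H$. Both varieties are then the relative Proj of
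the same sheaf of graded algebras.

The fibers of $\psi$ of positive dimension are the subsets
$\{f\}\times\pp\Hom(A,B)$ of $\cD$. So it suffices to see that $\cD$
has negative degree on a line in such a fiber. Since
$\obMz(\pp W,2)$ is connected, where $W=\Ext^1(B,A)$, we may assume
that $f$ is given by a stable form $\xi$. Over
$\pp\Hom(A,B)\subset Z$ the universal sequence is
\[
0\to\cO(-1)\boxtimes A\to\cO\boxtimes B\to\cC\to0 .
\]
By Lemma \ref{normal}, the normal bundle of $\Delta_0$ along the
corresponding family of triples $z\oplus z$ is
$\cO(-1)\otimes W\otimes sl(2)$. Hence $\cO(D_1)$ restricts on our
fiber to the subbundle spanned by $\xi$, which is $\cO(-1)$. \qed

\bigskip
\noindent\underline{Proof of Corollary \ref{cor}.}
The intersection $\bM_H\cap\bM_E$ has dimension $n$, so removing it
does not change the Chow group in dimension $n+1$. Its complement is
smooth, so the virtual class there is the top Chern class of the
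obstruction bundle \cite[\S5]{BF}. This bundle is zero on
$\bM_H-\bM_E$ by Lemma \ref{unobs}. On $\bM_E-\bM_H$ it is
$\cK[1]\otimes\lambda$, of rank $e-2$, by \eqref{tri2}. The same
argument applies with fixed determinant, since $TU|_\cN$ is the sum of
$T\cN$ and a trivial bundle. \qed

\section{Singularities of the Hecke component}

By Theorem \ref{thmA}, we have to decide when $\Hom(A,B)$ can have
dimension at least 2.

\begin{proposition}\label{pencil}
We have $\dim\Hom(A,B)\le1$ for all $(A,B)\in J$ if and only if
$r_c\le1$.
\end{proposition}

\begin{proof}
If $r_c=0$, then $r=2$, and this case was treated in Lemma \ref{Z}.
Suppose that $r_c=1$ and that $\Hom(A,B)$ contains a pencil. By Lemma
\ref{adj} (3), the cokernel of
$\cO(-1)\boxtimes A\to\cO\boxtimes B$ on $\pp^1\times X$ is a line
bundle. It equals $\cO(r_a)\boxtimes C$ with
$C=\det B\otimes(\det A)^{-1}$. Taking direct images on $X$ gives
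$B\cong C^{\oplus(r_a+1)}$, which is not stable.

Now let $r_c\ge2$. As $r_a$ and $r_c$ are coprime, there is $k\ge0$
such that $a_0=a-kc$ has rank strictly between $0$ and $r_c$. The pair
$(a_0,c-a_0)$ is adjacent and both ranks are positive. Choose
$A_0\in U_{a_0}$ and $C'\in U_{c-a_0}$. Then $\Ext^1(C',A_0)$ contains
a pencil, which gives a family
\[
0\to\cO(1)\boxtimes A_0\to\cC\to\cO\boxtimes C'\to0
\]
of stable bundles $C_t$ of class $c$, parameterized by $\pp^1$. The
induced map to $U_c$ is not constant, because $\cC$ has both $\cO$ and
$\cO(1)$ as summands on $\pp^1\times\{x\}$.

For $j\ge0$, let $A_j$ be the direct image of $\cC(j-1)$ on $X$. The
higher direct image vanishes and $[A_j]=a_0+jc$. A linear form
vanishing at $t\in\pp^1$ gives an exact sequence
\[
0\to A_j\to A_{j+1}\to C_t\to0 .
\]
It does not split. Indeed
$\Hom(C_t,A_{j+1})=\Hom(\cO\boxtimes C_t,\cC(j))$, and this vanishes
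because $C_{t'}\not\cong C_t$ for general $t'$. The pairs
$(a_0+jc,c)$ are adjacent, so all the $A_j$ are stable by Lemma
\ref{adj} (1) and induction. Hence $(A_k,A_{k+1})\in J$, and the
linear forms give a 2-dimensional subspace of $\Hom(A_k,A_{k+1})$.
\end{proof}

\noindent\underline{Proof of Theorem \ref{thmB}.}
(1) Since $r=2r_a+r_c$ and $r_ad\equiv1\pmod r$, condition (a) is
equivalent to $r_c\le1$. Suppose it holds. Then $m\le1$ at every point
of $\bM_E$, and Proposition \ref{local} (2) applies by Lemma
\ref{adj} (3). Along $\bM_H\cap\bM_E$ the local equations of $\bM$ are
therefore
\[
y\Phi_1=\cdots=y\Phi_{e-1}=0,
\]
where $y,\Phi_1,\dots,\Phi_{e-1}$ are part of a coordinate system. So
$\bM$ is reduced, and its components are smooth and meet transversely.
Moreover $\hbM=\bM_H$. This proves (b) and (c).

If (a) fails, then $\hbM\to\bM_H$ has a fiber of positive dimension by
Proposition \ref{pencil}, so (c) fails. A proper birational morphism
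between smooth varieties which contracts no divisor is an isomorphism.
Applying this on \'etale charts of $\bM_H$, we see from Theorem
\ref{thmA} (2) that (b) fails too.

(2) Here $r_a=1$. If $A\otimes\Hom(A,B)\to B$ were onto, then
$\det(A^{-1}\otimes B)$ would be a globally generated line bundle of
degree 1, which is impossible for $g\ge1$. So this map is injective by
Lemma \ref{adj} (3), and Proposition \ref{local} (2) gives
\eqref{model}. By De Concini and Strickland \cite{DS}, the scheme of
complexes on a fixed sequence of vector spaces is reduced, and its
irreducible components are normal and Cohen--Macaulay. Since $\bM$ is
smooth away from $\bM_E$, the last assertion follows. \qed

\end{document}
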